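\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\hG}{\widehat G}
\newcommand{\ad}{\operatorname{ad}}

\title[Commutators with a coprime automorphism]
{A restricted Burnside theorem for commutators with a coprime automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$, and suppose that all commutators $x^{-1}x^\phi$ have order dividing $e$. Two theorems are proved.

\noindent 1. If $G$ is nilpotent and the centralizer $G_\phi$ satisfies a nontrivial law $v$, then any $m$ of these commutators lie in a $\phi$-invariant subgroup whose order is bounded in terms of $e,m,n,v$.

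\noindent 2. If $G_\phi$ is nilpotent of class $c$, then $[G,\phi]$ has exponent bounded in terms of $c,e,n$.

\noindent The second theorem removes the solubility hypothesis from a theorem of Rodrigues and Shumyatsky and solves a problem that they raised for $n=2$.
\end{abstract}
\maketitle

\section{Introduction}

For an automorphism $\phi$ of a group $G$, let $G_\phi$ be the subgroup of fixed points, let $G_{-\phi}$ be the set of commutators $x^{-1}x^\phi$ with $x\in G$, and put $[G,\phi]=\langle G_{-\phi}\rangle$. An automorphism of a finite group is coprime if its order is prime to the order of the group. Rodrigues and Shumyatsky obtained the next result for $n=2$ in \cite{rs1} and in general in \cite{rs2}.

\begin{theorem}\label{old} Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. Assume that $G_\phi$ is nilpotent of class $c$, that the elements of $G_{-\phi}$ have order dividing $e$, and that every two of them lie in a $\phi$-invariant subgroup of derived length at most $d$. Then $[G,\phi]$ has $(c,d,e,n)$-bounded exponent.
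\end{theorem}

Here and below, a quantity is $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ alone.

In \cite{rs1} it is asked whether, for $n=2$, either of the parameters $c$ and $d$ can be dispensed with. The hypothesis involving $d$ serves to control the subgroups generated by two commutators. Without it one faces a restricted Burnside problem in which the power law is given only on the set $G_{-\phi}$. Our main result solves this problem for nilpotent groups whenever the centralizer satisfies some law.

\begin{theorem}\label{A} Let $\phi$ be a coprime automorphism of order $n$ of a finite nilpotent group $G$. Assume that $G_\phi$ satisfies a nontrivial law $v$ and that $x^e=1$ for all $x\in G_{-\phi}$. Then any $m$ elements of $G_{-\phi}$ lie in a $\phi$-invariant subgroup of $(e,m,n,v)$-bounded order.
\end{theorem}

It follows that $d$ is superfluous in Theorem \ref{old}, for every $n$.

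\begin{theorem}\label{B} Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. If $G_\phi$ is nilpotent of class $c$ and $x^e=1$ for all $x\in G_{-\phi}$, then $[G,\phi]$ has $(c,e,n)$-bounded exponent.
\end{theorem}

An example in Section 5 shows that $c$ cannot be dispensed with, so both parts of the question in \cite{rs1} are answered. Our bounds come from compactness and are not explicit. We do not know whether the law can be omitted from Theorem \ref{A}.

The established way to prove such results, followed in \cite{rs2}, is to apply Zelmanov's theorem \cite{ze} to the Lie algebra of a $p$-group. This needs a commutator-closed generating set of ad-nilpotent elements. None is available here, since $G_{-\phi}$ is not commutator-closed and nothing is assumed about the orders of elements of $G_\phi$. We use Zelmanov's theorem in the opposite direction: in an infinite counterexample it produces an element that is not nilpotent. We carry this element to a limit Lie algebra $\g$ on which the group acts nontrivially. The power law gives a linear relation among finitely many group elements, and the relation forces products of boundedly many elements of $\g$ to span an associative envelope of $\g$. A new theorem on Lie algebras with an identity (Theorem \ref{rep}) then supplies a finite-dimensional representation, and algebraic groups give the contradiction. Peng and Yang \cite{py} have recently also linearized a power law and passed to a finite-dimensional Lie algebra. Their law holds on a whole coset, and we do not use their results.

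Section 2 studies a minimal pro-$p$ counterexample, and Section 3 contains the Lie theory. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5.

\section{Preliminaries}

Maps act on the right and commutators are left-normed, unless stated otherwise. In profinite groups, subgroups are closed and generation is topological, unless the word ``abstract'' is used. The following facts are standard; see \cite[Sections 2 and 5]{rs2}.

\begin{lemma}\label{cop} Let $\phi$ be a coprime automorphism of a finite group or of a pro-$p$ group $G$.
\begin{enumerate}
\item $G=G_\phi[G,\phi]$ and $[G,\phi,\phi]=[G,\phi]$. If $N$ is normal and $\phi$-invariant, then $(G/N)_\phi=G_\phi N/N$.
\item $[G,\phi]$ centralizes every normal subgroup contained in $G_\phi$.
\item If $G$ is finite and is a product of $\phi$-invariant normal subgroups $N_i$, then $G_\phi=\prod (N_i)_\phi$.
\end{enumerate}
\end{lemma}

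For the rest of this section we assume the following.

\medskip
\noindent $(*)$ {\it $G$ is an infinite finitely generated pro-$p$ group, $\phi$ is an automorphism of finite order prime to $p$, and $G=[G,\phi]$. The elements of $G_{-\phi}$ have bounded order, the largest order being $e$. Every nontrivial $\phi$-invariant normal subgroup of $G$ is open.}
\medskip

Put $\hG=G\rtimes\langle\phi\rangle$ and $\gamma_i=\gamma_i(G)$, and let $\Phi$ be the conjugacy class of $\phi$ in $\hG$. Then $(x^{-1}x^\beta)^e=1$ for $x\in G$ and $\beta\in\Phi$. Let $\Lambda=\F_p[[\hG]]$ and let $J$ be the ideal generated by $G-1$. If $g_1,\dots,g_r$ generate $G$, then $J=\sum\Lambda(g_l-1)$. Fix $g_0=a^{-1}a^\phi$ of order $e$ and set
$$\theta=(1-\phi)(1+g_0+\dots+g_0^{e-1}).$$
This is a sum, with signs, of $2e$ distinct elements of $\hG$.

\begin{lemma}\label{pow}
\begin{enumerate}
\item $\gamma_{i+1}^e\leq[\gamma_i,\gamma_i]\leq\gamma_{2i}$. Every $\gamma_i$ is open, and no open subgroup is abelian.
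\item $\theta$ annihilates every abelian section $N/N_1$ of $G$ with $N$ and $N_1$ normal in $\hG$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Let $V=\gamma_i/[\gamma_i,\gamma_i]$. Then $V^e\leq V_\phi$, so $[V,G]^e=[V^e,G]=1$ by Lemma \ref{cop}(2). As $G$ is generated by elements of bounded order, $G/\gamma_2$ is finite, and hence so is each $G/\gamma_i$. An open abelian subgroup would contain some $\gamma_i$, and then $\gamma_{i+1}$ would be finite.

(2) For $x\in N$ put $u=x^{-\phi}x$. The element $g_0u=(\phi^a)^{-1}\phi^x$ is conjugate to an element of $G_{-\phi}$. Hence $1=(g_0u)^e=u^{g_0^{e-1}}\cdots u^{g_0}u$.
\end{proof}

The middle step of the next proof comes from Wilson's theory of just infinite groups \cite{wi}.

\begin{lemma}\label{open} A nontrivial abstract subgroup $H$ of $\hG$ that is normalized by an open subgroup is open. In particular, $\Phi$ generates $\hG$ abstractly and $G_{-\phi}$ generates $G$ abstractly.
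\end{lemma}
\begin{proof} Let $U\leq G$ be an open normal subgroup of $\hG$ normalizing $H$. By $(*)$ and Lemma \ref{pow}, $C_{\hG}(U)\cap G=1$. Thus $C_{\hG}(U)$ is a normal $p'$-subgroup. It lies in $\langle\phi\rangle$ and centralizes $G$, so it is trivial. Therefore $H\cap U\neq1$, and we may assume $H\leq U$.

Suppose that $H$ is closed. Let $B\leq H$ be a minimal nontrivial intersection of conjugates of $H$ in $\hG$. The finitely many conjugates of $B$ are normal in $U$, and distinct ones intersect trivially. If $B^\beta\neq B$ for some $\beta\in\Phi$, then $x^{-1}x^\beta$ has the same order as $x$ for all $x\in B$. The normal closure of $B$ is then an open subgroup of finite exponent, contrary to the solution of the restricted Burnside problem. So $\Phi$ normalizes $B$. Hence $B$ is normal in $\hG$, and therefore open.

In general, the closure $N$ of $H$ is open and is generated by some $y_1,\dots,y_s\in H$. Every element of the open subgroup $[N,N]$ has the form $[x_1,y_1]\cdots[x_s,y_s]$ with $x_i\in N$ \cite[Chapter 1]{ddms}, and so lies in $H$.
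\end{proof}

\begin{lemma}\label{lin} If the abstract group $\hG$ acts linearly on a space of finite dimension $D$ over a field of characteristic $p$, then $G$ acts unipotently. Thus every product of $D$ elements of $G-1$ acts as zero.
\end{lemma}
\begin{proof} Over the algebraic closure, let $\mathbf G$ be the Zariski closure of the image of $G$, factored by its unipotent radical. Then $(x^{-1}x^\phi)^e=1$ for all $x\in\mathbf G$. By \cite[7.5]{st}, $\phi$ normalizes a maximal torus of $\mathbf G^\circ$. A torus has no nontrivial $p$-elements, so $\phi$ centralizes it. Hence $\phi$ acts on each root subgroup of type $A_1$ as conjugation by some $\operatorname{diag}(\lambda,1)$. If $\lambda\neq1$, the commutators of this matrix with elements of $SL_2$ take every trace, which is impossible. So $\phi$ centralizes $\mathbf G^\circ$, and so do its conjugates. Thus $\mathbf G^\circ$ is a central torus. By Schur's theorem $[\mathbf G,\mathbf G]$ is finite. Since $G$ is generated by elements of order dividing $e$, the group $\mathbf G$ has finite exponent, and $\mathbf G^\circ=1$. So $\mathbf G$ is a finite abstract quotient of $G$, hence a $p$-group.
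\end{proof}

We now exploit $\theta$. The proof combines Dedekind's argument for the independence of automorphisms with an elimination in the style of Par\'e and Schelter \cite{ps}. For a space $Y$ on which $\hG$ acts, write $Y_\tau=\{y^\tau-y;\ y\in Y\}$.

\begin{lemma}\label{ded} There are nontrivial elements $\tau_1,\dots,\tau_q\in\hG$ with the following property. Let $\hG$ be mapped to the units of an $\F_p$-algebra so that $\theta$ becomes zero. Let $\mathcal R$ be a subalgebra, $I$ an ideal of $\mathcal R$, and $Y$ a subspace of $\mathcal R$ that is central modulo $I$, all three invariant under conjugation by $\hG$. Then $Y_{\tau_1}\cdots Y_{\tau_q}\subseteq I$.
\end{lemma}
\begin{proof} Call a product of spaces $Y_\tau$ with $\tau\neq1$ a block. Conjugates of blocks are blocks, and blocks commute modulo $I$. Let $\Sigma$ be the support of $\theta$. For $\Sigma'\subseteq\Sigma$ let $M(\Sigma')$ be the $\mathcal R$-bimodule $\sum_{\sigma\in\Sigma'}I\sigma$. We show that for each nonempty $\Sigma'$ there is a block $X$ with $X\sigma\subseteq M(\Sigma')$ for all $\sigma\in\Sigma'$. Its indices will not depend on the algebra, so the case $|\Sigma'|=1$ proves the lemma. It suffices to find a block for each $\sigma$ separately and multiply them.

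Let $\sum a_\sigma\sigma\in M(\Sigma)$ with $a_\sigma\in\mathcal R$, and let $y\in Y$ and $\rho\in\Sigma$. Multiplying by $y$ on the right and subtracting the left multiple by $y^{\rho^{-1}}$ gives
$$\sum a_\sigma(y^{\sigma^{-1}}-y^{\rho^{-1}})\sigma\in M(\Sigma).$$
Starting from $\theta=0$, we can remove in this way all terms but a chosen one. This settles the case $\Sigma'=\Sigma$.

Suppose that $X$ works for $\Sigma'=\Sigma''\cup\{\rho\}$, and let $a,b\in X$ and $\sigma\in\Sigma''$. There are $i,i'\in I$ with $(a-i)\rho\in M(\Sigma'')$ and $b\sigma-i'\rho\in M(\Sigma'')$. Multiply the second element on the right by $(a-i)^\rho$. Since $i'\rho(a-i)^\rho=i'(a-i)\rho\in M(\Sigma'')$, we obtain $b\,a^{\rho\sigma^{-1}}\sigma\in M(\Sigma'')$. So the block $XX^{\rho\sigma^{-1}}$ works for $\sigma$ and $\Sigma''$.
\end{proof}

\begin{lemma}\label{col} There are a finite set $\Omega\subset G$ and an integer $c_1$ such that, for every function $i:\Omega\to\{1,\dots,q\}$,
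$$J^{c_1}\subseteq\sum_{g\in\Omega}\Lambda(\tau_{i(g)}^g-1).$$
\end{lemma}
\begin{proof} Consider first a function $i$ defined on all of $G$. One of its fibres is dense in a coset $gU$ of an open subgroup $U$. Hence the subgroup generated by the elements $\tau_{i(x)}^x$ contains all $U$-conjugates of some $\tau_j^g$, and is open by Lemma \ref{open}. Its Frattini subgroup is open, so finitely many of these elements already generate it. By compactness of $\{1,\dots,q\}^G$, one finite set $\Omega$ gives an open subgroup for every $i$. Finally, if $h_1,\dots,h_s$ generate an open subgroup, then $\sum\Lambda(h_l-1)$ contains $N-1$ for an open normal subgroup $N$, and hence contains a power of $J$.
\end{proof}

\section{Lie-theoretic tools}

A Lie algebra is PI if it satisfies a nonzero multilinear identity. A series $H=H_1\geq H_2\geq\cdots$ is an $N_p$-series if $[H_i,H_j]\leq H_{i+j}$ and $H_i^p\leq H_{pi}$. It defines a Lie algebra $\bigoplus H_i/H_{i+1}$ over $\F_p$. We quote three results, all recalled in \cite[Section 3]{rs2}.

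\begin{theorem}[Zelmanov \cite{ze}]\label{zel} A PI Lie algebra is nilpotent if it is generated by finitely many elements all of whose commutators, with any bracketing and including the generators themselves, are ad-nilpotent.
\end{theorem}

\begin{theorem}\label{pi}
\begin{enumerate}
\item {\rm (Wilson and Zelmanov \cite{wz})} If a group satisfies a nontrivial law, then the Lie algebra of any $N_p$-series in it is PI.
\item {\rm (Bahturin and Zaicev \cite{bz})} A Lie algebra over $\F_p$ is PI if it has an automorphism of finite order prime to $p$ whose fixed subalgebra is PI.
\end{enumerate}
\end{theorem}

The purpose of this section is to prove the following.

\begin{theorem}\label{rep} Let $\mathcal A$ be an associative $\F_p$-algebra with $1$, and $L$ a PI Lie subalgebra. Suppose that $\mathcal A$ is spanned by products of at most $d$ elements of $L$. If $\zeta\in L$ is not nilpotent, then there are an algebraically closed field $K$ and a homomorphism $\rho:\mathcal A\to M_D(K)$ such that the image spans $M_D(K)$ and $\rho(\zeta)$ is not nilpotent.
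\end{theorem}

In the next four lemmas $K$ is an algebraically closed field and all algebras are over $K$. Expanding a Lie identity, we see that a PI Lie subalgebra $L$ of an associative algebra $A$ satisfies a relation
\begin{equation}\label{weak}
y_1\cdots y_m=\sum_{1\neq\sigma\in S_m}\alpha_\sigma y_{\sigma(1)}\cdots y_{\sigma(m)}\qquad(y_i\in L).
\end{equation}
The first lemma is a version with constants of the codimension estimate of Grishkov and Razmyslov, proved in the usual way (see \cite{ra,pe}).

\begin{lemma}\label{count} Let $L\subseteq A$ satisfy \eqref{weak}. Fix a finite set $B\subset L$ and an integer $C$. Consider the words of length at most $Ck$ in the elements of $B$ and variables $y_1,\dots,y_k$, each variable occurring once. If the maps $L^k\to A$ that they define span a space of dimension $n_k$, then $(n_k/k!)^{1/k}\to0$.
\end{lemma}
\begin{proof} Order the letters so that the variables are larger than the elements of $B$. Call a word $m$-reducible if it contains $m$ consecutive segments, each beginning with a variable that is its largest letter, such that these initial variables decrease. The commutator of the letters of such a segment equals the segment plus rearrangements that begin with a smaller letter. Substituting these commutators in \eqref{weak} expresses an $m$-reducible word through lexicographically smaller rearrangements. If a word is not $m$-reducible, then neither is the permutation obtained by deleting its constants. Hence $n_k\leq(|B|+2)^{Ck}a_m(k)$, where $a_m(k)$ counts the permutations of $k$ letters that are not $m$-reducible.

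Cut such a permutation in front of each left-to-right maximum. Each piece is its largest letter followed by a word that is not $(m-1)$-reducible, and the set of pieces determines the permutation. So $E_m(z)=\sum a_m(k)z^k/k!$ is dominated coefficientwise by $\exp\int_0^zE_{m-1}$. Since $E_1=1$, every $E_m$ is entire.
\end{proof}

Call a multilinear map $f:L^k\to A$ \emph{thin} if there is a finite set of scalar multilinear forms, each depending on a nonempty subset of the variables, such that $f$ vanishes at all their common zeros. Thin maps form a subspace. For $k=0$ only the zero constant is thin. The next lemma is an elementary relative of the known comparison between geometric rank and partition rank \cite{cm}.

\begin{lemma}\label{thin} If $f$ is thin, there is a finite-dimensional subspace $E\leq L$ such that every value of $f$ is a linear combination of values having an argument in $E$.
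\end{lemma}
\begin{proof} Let $y$ be a common zero of the forms. In the forms whose last variable is the $j$th, substitute $y_1,\dots,y_{j-1}$, and let $r_j(y)$ be the rank of the resulting linear forms on $L$. Choose $y$ with $(r_1(y),\dots,r_k(y))$ lexicographically largest. Let $E$ contain the $y_j$ and be so large that these ranks are attained on $E$.

Given $z\in L^k$, we construct rational functions $y_j(t)$ with values in $tz_j+E$, defined at $0$ and with $y_j(0)=y_j$, which form a common zero for almost all $t\in K$. Suppose that $y_1(t),\dots,y_{j-1}(t)$ have been found. Completed by zeros, they give a common zero. For almost all $t$ its first $j$ ranks are at least those of $y$, and hence equal to them. So $r_j(y)$ forms that are independent on $E$ at $t=0$ remain independent on $E$ and span the others. Cramer's rule now gives $y_j(t)$. Expanding $f(y(t))=0$ for one $t\neq0$ expresses $t^kf(z)$ as required.
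\end{proof}

We use the theory of the central closure \cite{ma,emo}. A prime $K$-algebra $A$ with $1$ is centrally closed if its extended centroid is $K$. It then has two properties.
\begin{enumerate}
\item[(M1)] If $u_1,\dots,u_r\in A$ are linearly independent, there are $s_j,t_j\in A$ such that $\sum_js_ju_it_j$ is nonzero for $i=1$ and zero for $i>1$.
\item[(M2)] If $aAb$ is finite-dimensional for some nonzero $a,b$, then $A$ is a dense algebra of linear operators on a $K$-space and contains a nonzero operator of finite rank.
\end{enumerate}

\begin{lemma}\label{gpi} Let $A$ be centrally closed and spanned by products of at most $d$ elements of a PI Lie subalgebra $L$. Then $aAb$ is finite-dimensional for some nonzero $a,b\in A$.
\end{lemma}
\begin{proof} A monomial of degree $k$ will mean a map $L^k\to A$ of the form $c_0y_{\pi(1)}c_1\cdots y_{\pi(k)}c_k$, with $c_i\in A$ and $\pi\in S_k$. Let $\delta\leq d$ be least such that, for some nonzero $a$ and $b$, the space $aAb$ lies in the span of the values of finitely many monomials of degree at most $\delta$. Suppose that $\delta\geq1$. Let $h_1,\dots,h_s$ be the monomials of degree exactly $\delta$ in such a list.

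\emph{Step 1. If $\sum u_ia\otimes bv_i\neq0$ in $A\otimes_KA$, then one of the maps $\sum_iu_ih_lv_i$ is not thin.} Otherwise, by Lemma \ref{thin}, the image of $x\mapsto\sum u_iaxbv_i$ lies in the span of the values of finitely many monomials of degree less than $\delta$. Write this map as $x\mapsto\sum u_i'xv_i'$ with the $u_i'$ independent and $v_1'\neq0$. By (M1) there is $a'\neq0$ with $a'xv_1'=\sum_js_j\sum_iu_i'(t_jx)v_i'$ for all $x$. So $a'Av_1'$ contradicts the choice of $\delta$.

\emph{Step 2.} Call a family $\mathcal F$ of monomials of degree $k$ free if the maps $\bar f=bfa$, for $f\in\mathcal F$, are linearly independent modulo thin maps. Given a free family, consider the monomials
$$f(y_S)\,h_l(z)\,f'(y_{S^c})\qquad(f,f'\in\mathcal F,\quad S\subseteq\{1,\dots,2k\},\quad |S|=k)$$
of degree $2k+\delta$. We claim that for some $l$ they contain a free family of size at least $\binom{2k}k|\mathcal F|^2/s$. It suffices to show that, for scalars $\alpha_{S,f,f'}$ not all zero, the $s$ maps
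$$P_l(y,z)=\sum\alpha_{S,f,f'}\,b\,f(y_S)\,h_l(z)\,f'(y_{S^c})\,a$$
cannot all be thin.

Suppose they are, and let $\mathcal K$ consist of those witnessing forms that involve only $y$-variables. Choose $S_0$ and $f'_0$ such that $\sum_f\alpha_{S_0,f,f'_0}\bar f$ is not thin. Choose $y_{S_0}$ so that this map is nonzero at $y_{S_0}$, while the forms of $\mathcal K$ in these variables vanish. Let $\mu$ be a linear functional on $A$ that is nonzero on the value obtained. Put
$$\Theta=\sum\alpha_{S,f,f'}\,\bar f(y_S)\otimes\bar f'(y_{S^c}),$$
and regard $(\mu\otimes1)\Theta$ as a function of the remaining variables. The terms with $S=S_0$ add up to a nontrivial combination of the $\bar f'$, which is not thin. Each other term has the factor $\mu(\bar f(y_S))$, a form in a nonempty set of remaining variables. So we can choose the remaining variables in such a way that these factors and all forms of $\mathcal K$ vanish, and $\Theta\neq0$. For this $y$ all maps $z\mapsto P_l(y,z)$ are thin, contrary to Step 1.

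\emph{Step 3.} Start with the free family consisting of one constant $x$ with $bxa\neq0$, and iterate Step 2. We obtain free families $\mathcal F_j$ of degree $k_j=(2^j-1)\delta$. The numbers $\lambda_j=|\mathcal F_j|/k_j!$ satisfy $\lambda_{j+1}\geq\lambda_j^2/(s\,k_{j+1}^\delta)$. Hence $2^{-j}\log\lambda_j$ is bounded below, and $|\mathcal F_j|\geq k_j!/C_0^{k_j}$ for a constant $C_0$. On the other hand, $x$ and the constants in the $h_l$ are linear combinations of products of elements of a finite set $B\subset L$. So the members of $\mathcal F_j$ are combinations of words of length at most $Ck_j$ as in Lemma \ref{count}, for a fixed $C$. This contradicts that lemma. Therefore $\delta=0$.
\end{proof}

Outside characteristics 2 and 3 the next lemma also follows from the classification of Baranov and Strade \cite{bs}.

\begin{lemma}\label{fin} Let $S$ be a nonzero irreducible Lie algebra of finite rank operators on a space $W$. If $S$ is PI, then $W$ is finite-dimensional.
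\end{lemma}
\begin{proof} Suppose not. The associative algebra generated by $S$ is dense, because its commutant acts faithfully on a finite-dimensional space and so equals $K$. Let $S$ act on $W^*$ on the left. Fix $0\neq x\in S$, and let $W'$ be the submodule of $W^*$ generated by $xW^*$. It separates the points of $W$.

Choose a finite-dimensional $U\leq W$ with $Ux=Wx$. For $u\in U$ and $y_i\in S$, the vector $u[x,y_1,\dots,y_k]$ equals $uxy_1\cdots y_k$ modulo $\sum_{j<k}WxS^j$. By induction on $k$, we get $W=US+Wx$. In the same way $W'=SU'+xW^*$ for a finite-dimensional $U'\leq W'$. Hence there are $w\in U$ and $\mu\in U'$ such that the bilinear form $(y',y)\mapsto\mu(wy'y)$ on $S$ has infinite rank.

By density, the operator $b:v\mapsto\mu(v)w$ is a linear combination of words $x_1\cdots x_s$ with $s\geq2$ and letters in a finite set $X\subset S$. Suppose that $y,y'\in S$ satisfy
$$XyX=Xy'X=Xyy'X=Xy'yX=0.$$
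Direct expansion gives
$$[[x_1,y,x_2,\dots,x_{s-1}],[x_s,y']]=-y\,x_1\cdots x_s\,y'\pm y'\,x_s\cdots x_1\,y.$$
So $S$ contains $yby'+y'b^*y$, where $b^*$ is a fixed combination of nonempty words in $X$.

Let $m$ be as in \eqref{weak}. Choose successively pairs $(y_i',y_{i+1})$ for $0\leq i\leq m$, with $\mu(wy_i'y_{i+1})\neq0$. We also require that $XyX=0$ for each chosen element $y$, and that $Xy\tilde yX=0$ whenever $y$ and $\tilde y$ belong to different pairs. This is possible because at each step the requirements are finitely many linear conditions. Put $z_i=y_iby_i'+y_i'b^*y_i\in S$ and $v_i=wy_i'\neq0$. Since $w$ lies in the span of $WX$, the vector $v_iz_{i+1}$ is a nonzero multiple of $v_{i+1}$, while $v_iz_j=0$ for $j>i+1$. Thus $v_0z_1\cdots z_m\neq0$, and every other ordering of the $z_i$ kills $v_0$. This contradicts \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}.] Factor out an ideal maximal among those containing no power of $\zeta$. The quotient is prime. Take its central closure and extend scalars to the algebraic closure $K$ of the extended centroid. By \cite{emo} we obtain a centrally closed $K$-algebra $A$ in which every nonzero ideal still contains a power of $\zeta$. Replace $L$ by the $K$-span of its image. By Lemma \ref{gpi} and (M2), $A$ acts densely on a space $V$, and some $\zeta^{p^a}$ has finite rank. It remains to show that $\dim V<\infty$.

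The Lie algebra $L+K\zeta^{p^a}$ is PI, since its derived algebra lies in $L$. Let $S$ be its ideal of operators of finite rank. The associative algebra generated by $S$ contains a nonzero idempotent $\epsilon$, a polynomial in $\zeta^{p^a}$. If $U$ is an $S$-submodule of $V$ and $y\in L$, then $U+Uy$ is a submodule and $(U+Uy)/U$ is a homomorphic image of $U$. Hence the largest submodule killed by $\epsilon$ is $L$-invariant, and so is zero.

Take a nonzero submodule $U$ with $\dim U\epsilon$ minimal. Then $U\epsilon$ generates a simple submodule $W$. Starting from $W$, repeatedly enlarge the current submodule $U$ to $U+Uy$. All composition factors are isomorphic to $W$, and each contributes to the rank of $\epsilon$. So the process stops, necessarily at $V$. By Lemma \ref{fin}, $W$ is finite-dimensional, and hence so is $V$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We will deduce Theorem \ref{A} from its pro-$p$ form.

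\begin{theorem}\label{prop} Let $G$ be a finitely generated pro-$p$ group with an automorphism $\phi$ of finite order prime to $p$. Suppose that $G=[G,\phi]$, that $G_\phi$ satisfies a nontrivial law, and that the elements of $G_{-\phi}$ have bounded order. Then $G$ is finite.
\end{theorem}

Suppose that $G$ is infinite. Open subgroups are finitely generated, so there is a maximal $\phi$-invariant normal subgroup of infinite index. Factoring it out, we may assume $(*)$ and use the notation of Section 2.

Let $R$ be the quotient of $\Lambda$ by the closed ideal generated by $\theta$. By Lemma \ref{pow}, $R$ acts on the elementary abelian layers of $\gamma_{i+1}/\gamma_{2i}$, and there are at most $\log_pe$ such layers. If a power of $J$ vanished in $R$, we would have $\gamma_{i+c}\leq\gamma_{2i}$ for a fixed $c$ and all $i$, and $G$ would be finite. So $R$ is infinite.

Put $h=e^2+1$ and fix integers $k\geq3$ and $b\geq1$. For $k\leq i\leq2k$, give the subgroup $\gamma_i$ the weight $k+e^2(i-k)$. These weights run from $k$ to $hk$. For $r\geq1$, let $G_r$ be generated by all commutators $[x_1,\dots,x_s]$, with $s\geq1$, whose entries come from these subgroups and have total weight at least $r$. The $G_r$ are normal in $\hG$, and
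\begin{equation}\label{Gr}
[G_r,G_{r'}]\leq G_{r+r'},\qquad G_{r+hk}\leq[G_r,G].
\end{equation}
Add one more weighted subgroup, namely $G_{bk}$ with weight $(b+h+1)k$. Its elements will be called \emph{heavy} entries.

Let $F_r$ be the closed ideal of $R$ generated by the products $\prod(x_l-1)$ in which the $x_l$ come from the weighted subgroups and have total weight at least $r$. Put $F_0=R$. These ideals are open and have zero intersection, and $F_rF_{r'}\subseteq F_{r+r'}$. Moreover,
\begin{equation}\label{bump}
G_r-1\subseteq F_r\ \text{ for all }r,\qquad G_r-1\subseteq F_{r+k}\ \text{ for }r\geq bk.
\end{equation}
For the second inclusion, note that a generator of $G_r$ has an initial segment of weight between $bk$ and $(b+h)k$, and that this segment can be counted as a heavy entry.

\begin{lemma}\label{tight} There is a commutator $x=x_{b,k}$, with some bracketing and with entries from the weighted subgroups, whose total weight $r$ satisfies $(x-1)^j\notin F_{jr+1}$ for all $j\geq1$.
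\end{lemma}
\begin{proof} The subgroups $\{x\in G;\ x-1\in F_r\}$, for $r\geq1$, form a $\phi$-invariant $N_p$-series. Its Lie algebra embeds in $\bigoplus F_r/F_{r+1}$ via $x\mapsto x-1$, and it is PI by Lemma \ref{cop}(1) and Theorem \ref{pi}. Consider the finitely many classes $x-1+F_{r+1}$ with $x$ in a weighted subgroup of weight $r$. They generate an associative subalgebra $\mathcal S$ with $1$, and $\bigoplus F_r/F_{r+1}=(R/F_1)\mathcal S$. Hence $\mathcal S$ is infinite-dimensional.

If the lemma fails, all Lie commutators in these classes are nilpotent. By Theorem \ref{zel} they span a finite-dimensional Lie algebra, which has a basis of nilpotent elements. Then $\mathcal S$ is finite-dimensional by the Poincar\'e--Birkhoff--Witt theorem, a contradiction.
\end{proof}

Next we pass to a limit. Take a sequence of pairs $(b_j,k_j)$, positive integers $s_j\to\infty$, and a nonprincipal ultrafilter, along which all limits are taken. For $u=(u_j)\in R^{\mathbb N}$ put
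$$w(u)=\lim\frac1{s_j}\sup\{r;\ u_j\in F_r\}\in[0,\infty],$$
where the $j$th term uses the filtration defined by $(b_j,k_j)$. Let $\mathcal B=\bigoplus_{t\geq0}\{w\geq t\}/\{w>t\}$ be the associated algebra, graded by real numbers. The group $\hG$ maps to the units of $\mathcal B$, and $\theta$ becomes zero.

For $t>0$ consider sequences $x_j\in G_{r_j}$ with $\lim r_j/s_j=t$. The image of $(x_j-1)$ in $\mathcal B_t$ will be called the symbol of $(x_j)$. These symbols form a subspace $\g_t$. By \eqref{Gr}, $\g=\bigoplus_{t>0}\g_t$ is a Lie subalgebra of $\mathcal B$, with bracket induced by group commutation.

Conjugation makes $R$, and hence $\mathcal B$, a $\Lambda$-module. We denote this action by $*$. The image of $G_r-1$ in $F_r/F_{2r}$ is a submodule, and it is a quotient of $G_r/[G_r,G_r]$. Therefore $\g$ is a $\Lambda$-submodule, and $\g*\theta=0$ by Lemma \ref{pow}. The power law gives
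\begin{equation}\label{nil}
(y^\beta-y)^e=0\qquad\text{for homogeneous }y\in\g\text{ and }\beta\in\Phi.
\end{equation}

In the next two lemmas $Y$ is a graded $\Lambda$-submodule of $\g$, and $\n$ is the Lie subalgebra generated by $Y$. Let $\mathcal A(\n)$ be the associative subalgebra with $1$ generated by $\n$. Put $m_1=q^{|\Omega|}$ and $c_2=c_1+m_1$, with $q$, $\Omega$ and $c_1$ as in Lemmas \ref{ded} and \ref{col}.

\begin{lemma}\label{short} A product of $m_1$ elements of $Y*J^{c_1}$ is a linear combination of products of fewer than $m_1$ elements of $\n$.
\end{lemma}
\begin{proof} Let $\mathcal A_i$ be the span of the products of at most $i$ elements of $\n$. Put $\mathcal R=\sum\mathcal A_iT^i\subseteq\mathcal B[T]$. The ring $\mathcal R/T\mathcal R$ is commutative. Apply Lemma \ref{ded} to its ideal $T\mathcal R$ and the subspace $YT$, and then conjugate. We find that the product of the spaces $Y_{\tau_1^g}T,\dots,Y_{\tau_q^g}T$ vanishes in $\mathcal R/T\mathcal R$ for every $g\in G$.

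Index the $m_1$ given factors by the functions $i:\Omega\to\{1,\dots,q\}$. By Lemma \ref{col}, the factor with index $i$ lies in $\sum_{g\in\Omega}Y_{\tau^g_{i(g)}}$. Each term of the expanded product selects an element $g(i)\in\Omega$ for every $i$. For some $g$, the values $i(g)$ over all $i$ with $g(i)=g$ exhaust $\{1,\dots,q\}$. Indeed, otherwise choose a missing value $i^*(g)$ for each $g$, and consider $g=g(i^*)$. So every term, multiplied by $T^{m_1}$, lies in $T\mathcal R$.
\end{proof}

\begin{lemma}\label{heis} Let $P$ be a prime ideal of $\mathcal A(\n)$ containing $\gamma_{j+1}(\n)$. If $j=1$, then $Y*J\subseteq P$. If $j\geq2$, then $[Y*J^{c_2},\gamma_{j-1}(\n)]\subseteq P$.
\end{lemma}
\begin{proof} Modulo $P$, the space $\gamma_j(\n)$ lies in the centre, which is a domain. Let $K_0$ be its field of fractions. By \eqref{nil} and Lemma \ref{open}, the map $\gamma_j(\n)\to K_0$ is constant on $\hG$-orbits. This settles the case $j=1$.

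For $j\geq2$, the bracket gives a $\hG$-invariant pairing $B:\n\times\gamma_{j-1}(\n)\to K_0$. Take $y_1,\dots,y_{m_1}\in Y*J^{c_1}$ and $u_1,\dots,u_{m_1}\in\gamma_{j-1}(\n)$. Apply the derivations $\ad u_1,\dots,\ad u_{m_1}$ to the relation given by Lemma \ref{short}. Modulo $P$, a factor that is differentiated twice vanishes. Hence the shorter products are killed, and the permanent of the matrix $(B(y_i,u_l))$ is zero.

If the functions $B(y_i,\cdot)$ were independent over $K_0$, the possible columns would span $K_0^{m_1}$, and the permanent would vanish identically by multilinearity. So the functions $B(y,\cdot)$ with $y\in Y*J^{c_1}$ span a $K_0$-space of dimension less than $m_1$. The group $\hG$ acts linearly on this space, and Lemma \ref{lin} completes the proof.
\end{proof}

\begin{lemma}\label{heavy} For every $b$ there is $k$ such that $x_{b,k}$ has a heavy entry.
\end{lemma}
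\begin{proof} Suppose that this fails for some $b$. Form the limit with $b_j=b$ and $s_j=k_j\to\infty$. By \eqref{bump}, $\g_t=0$ unless $1\leq t\leq b$, so $\g$ is nilpotent. Also by \eqref{bump}, each $x_{b,k}$ has weight less than $bk$, and thus fewer than $b$ entries. We may assume that the bracketing does not depend on $j$. The symbol $\zeta$ of $(x_{b,k_j})$ is not nilpotent. It is a Lie commutator in the symbols of the entries, and these have degrees in $[1,h]$.

Some entry has degree greater than $1$. Suppose not. If there are at least two entries, then a commutator of two of them lies in $\gamma_{2k}$, which has weight $hk>2k$, and so $\zeta=0$. If there is only one entry $x$, then $x^{e^2}\in\gamma_{2k}$ by Lemma \ref{pow}, and $\zeta^{e^2}=0$ because $h>e^2$. Both conclusions are false.

Put $Y_c=\g*J^c$, and let $\n_c$ be the Lie subalgebra generated by $Y_c$. An entry of degree $t>1$ comes from subgroups $\gamma_i$ with $i-k\to\infty$. For fixed $c$ we have $\gamma_i=[\gamma_{i-c},G,\dots,G]$, with $c$ copies of $G$, and the weight of $\gamma_{i-c}$ divided by $k$ also tends to $t$. So the symbol of this entry lies in every $Y_c$. The identity
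$$[y^g-y,z]=[y,z^{g^{-1}}]*(g-1)+[y,z^{g^{-1}}-z]$$
gives $[Y_{a+1},Y_{a'}]\subseteq[Y_a,Y_{a'}]*J+[Y_a,Y_{a'+1}]$, where only the finitely many generators $g_l-1$ of $J$ need be applied. Using this $2c$ times, we get $[Y_{3c},\g]\subseteq Y_c+[Y_c,Y_c]$. Hence $[\n_{3c},\g]\subseteq\n_c$, and therefore $\zeta\in\n_c$ for all $c$.

Let $j\geq1$ be largest such that $\gamma_j(\n_c)$ contains a non-nilpotent element for every $c$. Fix $c$ such that $\gamma_{j+1}(\n_c)$ consists of nilpotent elements. Choose a non-nilpotent $\xi\in\gamma_j(\n_{c+c_2})$ and a prime ideal $P$ of $\mathcal A(\n_c)$ not containing $\xi$. A nonzero ideal of a nilpotent Lie algebra meets the centre, and a prime ring has no nonzero central nilpotent elements. Hence $\gamma_{j+1}(\n_c)\subseteq P$. Lemma \ref{heis}, applied to $Y=Y_c$, now gives $\gamma_j(\n_{c+c_2})\subseteq P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}.] Let $b_j\to\infty$, and choose $k_j$ by Lemma \ref{heavy}. Let $s_j$ be the weight of $x_j=x_{b_j,k_j}$, and form the limit. We have $s_j\geq b_jk_j$, and $x_j\in G_{r_j}$ for some $r_j\leq s_j$ with $r_j\geq s_jb_j/(b_j+h+1)$. So $(x_j)$ has a symbol $\zeta\in\g_1$, which is not nilpotent. Since $k_j/s_j\to0$, the second inclusion in \eqref{Gr} gives $\g_t=\g_t*J$ for all $t$.

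Let $L=\bigoplus_{t\in\mathbb N}\g_t$ and $\mathcal A=\mathcal A(L)$. Then $L=L*J$. By Lemma \ref{short}, $\mathcal A$ is spanned by products of fewer than $m_1$ elements of $L$. The groups $H_t=\{x\in(G_\phi)^{\mathbb N};\ w(x-1)\geq t\}$, for $t=1,2,\dots$, form an $N_p$-series of a group with a law. Its Lie algebra maps to $\mathcal B$, and by Lemma \ref{cop}(1) the image contains the fixed points of $\phi$ in $L$. So $L$ is PI by Theorem \ref{pi}. Theorem \ref{rep} gives an absolutely irreducible representation $\rho:\mathcal A\to M_D(K)$ with $\rho(\zeta)\neq0$. Its kernel $P$ is a prime ideal.

Put $\mathfrak a=\bigoplus_{t\in\mathbb N}(\g_t\cap P)$, an ideal of $L$. For homogeneous $y\in\mathfrak a$ and $\beta\in\Phi$, the matrix $\rho(y^\beta)=\rho(y^\beta-y)$ is nilpotent by \eqref{nil}. These matrices, for fixed $\beta$, are closed under commutation. By the Engel--Jacobson theorem they have a nonzero common kernel. The kernel is invariant under $L$, so $\rho(\mathfrak a^\beta)=0$. Thus $\mathfrak a$ is invariant under $\Phi$, and hence under $\hG$. The algebra $\bar L=L/\mathfrak a$ embeds in $M_D(K[T])$ by $y\mapsto\rho(y)T^t$ for $y\in\g_t$. It is not nilpotent, since otherwise repeated use of Lemma \ref{heis} with $Y=L$ would give $L\subseteq P$.

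Let $\mathcal E$ be the $\F_p$-algebra with $1$ generated by $\ad\bar L$ in $\operatorname{End}(\bar L)$. It embeds in a matrix algebra over $K(T)$. Hence its prime radical $\mathcal N$ is nilpotent, and it has finitely many minimal primes. By the Posner--Rowen theorem \cite{ro}, the ring $Q$ of central quotients of $\mathcal E/\mathcal N$ is a finite product of simple algebras, each finite-dimensional over its centre. The group $\hG$ acts on $Q$, and the image of $L$ in $Q$ is nonzero.

Since $\theta$ acts as zero on $\bar L$, Lemma \ref{ded} applies to $\mathcal E$, $\mathcal N$ and the preimage of the centre $Z$ of $\mathcal E/\mathcal N$. It gives $Z_{\tau_1}\cdots Z_{\tau_q}=0$. So, for each simple factor of $Q$, some $\tau_i$ stabilizes the factor and acts trivially on its centre. The elements with this property form a normal subgroup of the stabilizer of the factor. The stabilizer has finite index, so it is open by Serre's theorem \cite[Theorem 1.17]{ddms}. By Lemma \ref{open} the normal subgroup is open too. Thus $\hG$ acts on the centre of $Q$ through a finite group.

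Let $Q'$ be the product of the simple factors in one $\hG$-orbit, chosen so that $L$ has nonzero image in $Q'$. The fixed elements of the centre of $Q'$ form a field over which $Q'$ is finite-dimensional. By Lemma \ref{lin}, $G$ acts unipotently on $Q'$. Since $L=L*J=\sum L*(g_l-1)$, the image of $L$ in $Q'$ is zero. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}.] If $p\nmid e$, then $\phi$ centralizes the Sylow $p$-subgroup of $G$. So it suffices to treat $p$-groups for a fixed prime $p$ dividing $e$ and not dividing $n$. Suppose that there are examples $(G_j,\phi_j)$, and $m$ commutators in each, for which the invariant subgroups $H_j$ that they generate have unbounded order.

In $\prod H_j$, let $x_1,\dots,x_m$ be the sequences of these commutators and let $\phi=(\phi_j)$. The $\phi$-orbits of the $x_i$ generate a pro-$p$ group $H$ that maps onto every $H_j$, so $H$ is infinite. The law $v$ holds in $H_\phi$, and the elements of $H_{-\phi}$ have order dividing $e$. Finally $x_ix_i^\phi\cdots x_i^{\phi^{n-1}}=1$, so $x_i^n\in[H,\phi]$, and therefore $H=[H,\phi]$. This contradicts Theorem \ref{prop}.
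\end{proof}

\section{Proof of Theorem \ref{B}}

The passage from nilpotent to arbitrary groups is the one used in \cite[Section 5]{rs2}. We include it for completeness. It relies on two known results. A finite group with a coprime automorphism whose centralizer is nilpotent is soluble \cite{wc}; this uses the classification of finite simple groups. Its Fitting height is then bounded in terms of the order of the automorphism \cite{th}.

\begin{proof}[Proof of Theorem \ref{B}.] We may assume that $G=[G,\phi]$, and we argue by induction on the Fitting height. If $G$ is nilpotent, Theorem \ref{A} shows that any two elements of $G_{-\phi}$ lie in a $\phi$-invariant subgroup of $(c,e,n)$-bounded order. So Theorem \ref{old} applies with a $(c,e,n)$-bounded value of $d$.

Suppose that $G$ is not nilpotent, and let $F$ be its Fitting subgroup. By the nilpotent case, $F_1=[F,\phi]$ has $(c,e,n)$-bounded exponent $f$. Let $N$ be the normal closure of $F_1$ in $G$. By Lemma \ref{cop}(2), $F/N$ is central in $G/N$. So $G/N$ has smaller Fitting height, and its exponent is bounded by induction.

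For $x\in G$, the subgroup $N_x=\prod_{i<n}F_1^{x\phi^i}$ is $\phi$-invariant and normal in $F$, and its exponent divides $f^n$. By Lemma \ref{cop}(3), $N_\phi$ is generated by the subgroups $(N_x)_\phi$. As $N_\phi$ has class at most $c$, its exponent divides $f^{nc}$. Since $N=N_\phi F_1$ and $F_1$ is normal in $N$, the exponent of $N$ is bounded as well.
\end{proof}

Finally, we show that the hypothesis on $G_\phi$ cannot be omitted from Theorem \ref{old}, even for $n=2$.
\bigskip

{\bf Example.} Let $p$ be odd. Let $A$ be the commutative $\F_p$-algebra on generators $s_1,\dots,s_k,t_1,\dots,t_k$ whose squares are zero, and let $\mathfrak m$ be its maximal ideal. Put $G=1+M_{k+1}(\mathfrak m)$, with rows and columns indexed from $0$. Let $\phi$ be conjugation by $\delta=\operatorname{diag}(-1,1,\dots,1)$.

Each conjugate of $\delta$ has the form $1-2uv$, with $u$ a column and $v$ a row. Any two elements of $G_{-\phi}$ lie in a group generated by three such matrices $1-2u_iv_i$. This group consists of matrices $1+\sum a_{ij}u_iv_j$, where the $a_{ij}$ belong to the subring generated by the nine elements $v_iu_j$. That subring has dimension at most $p^9$, because $a^p\in\F_p$ for all $a\in A$. So any two elements of $G_{-\phi}$ generate a $\phi$-invariant subgroup of $p$-bounded order, and $d$ and $e$ can be chosen independently of $k$.

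However, $[G,\phi]$ contains $1+s_iE_{i0}$ and $1+t_jE_{0j}$, and hence $1+s_it_jE_{ij}$ for $i\neq j$. The product $x$ of the matrices $1+s_it_{i+1}E_{i,i+1}$, for $1\leq i<k$, satisfies $(x-1)^{k-1}\neq0$. Therefore the exponent of $[G,\phi]$ is at least $k$.

\end{document}
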